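\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
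\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Random attractors for 2D Navier-Stokes equations on the whole plane]{Existence and asymptotic autonomy of random attractors for undamped stochastic Navier-Stokes equations on the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Pullback random attractor, stochastic Navier-Stokes equations, whole plane, asymptotic autonomy, weighted energy estimate}
\subjclass[2020]{Primary 37L55; Secondary 35B41, 35Q30, 60H15}

\begin{abstract}
Attractors of the 2D Navier-Stokes equations have been constructed when a Poincar\'e inequality or a damping term is available. We study the \emph{whole plane without damping}. We first show that an attractor in the usual sense, in the energy space, never exists there. We then prove that a compact pullback random attractor does exist in a weighted space, for compactly supported forcing and additive white noise of arbitrary size and zero spatial mean, provided that the velocity at infinity exceeds a threshold determined by their mean strength. It attracts every bounded set of finite-energy perturbations, and it is asymptotically autonomous, almost surely and in probability. The result appears to be new also without noise. The proof has two main ingredients. One is an energy inequality for a family of weights that are carried by the stream and shrink along parabolas. The other is a substitute for the Ornstein-Uhlenbeck transformation, in which the noise is transported by a mean velocity of the solution itself. It removes the logarithmic loss caused by the failure of Hardy's inequality in two dimensions.
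\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{Statement of problems}
Wang, Kinra and Mohan \cite{WKM} proved the asymptotic autonomy of random attractors for the stochastic 2D Navier-Stokes equations on unbounded Poincar\'e domains. They point out that on the whole plane it is an open problem whether attractors, deterministic or random, exist at all. This article addresses that problem. We consider
\begin{equation}\label{NS}
\left\{\begin{aligned}
\dd u+\big(-\nu\Delta u+(u\cdot\nabla)u+\nabla p\big)\dd t&=f\,\dd t+\dd W&&\text{in }\R^2,\\
\dv u&=0&&\text{in }\R^2,\\
u&\to Ue_1&&\text{as }|x|\to\infty.
\end{aligned}\right.
\end{equation}
Here $\nu>0$ is the viscosity, $f=f(t,x)$ is the forcing, $W$ is a Wiener process and $U\ge0$ is the speed of the fluid at infinity. After a Galilean transformation, \eqref{NS} describes a fluid at rest at infinity through which the source of the forcing is towed with speed $U$.

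Our unknown is $v=u-Ue_1$. With $\jp{x}=(1+|x|^2)^{1/2}$, set
\[
\HH=\{v\in L^2(\R^2;\R^2):\dv v=0\},\qquad \X=L^2\big(\R^2;\jp{x}^{-3}\dd x\big).
\]
We look for a compact invariant random subset of $\X$ that attracts all bounded subsets of $\HH$.

\subsection{Literature survey}
On Poincar\'e domains, global attractors were constructed by Rosa \cite{Rosa} and pullback attractors by Caraballo, {\L}ukaszewicz and Real \cite{CLR}. For random attractors on such domains see \cite{BL,BCLLLR,Wang,WKM}. On $\R^2$, attractors are known when a damping term $\alpha u$ is added; see Ilyin, Patni and Zelik \cite{IPZ} for finite energy and Zelik \cite{Zelik} for uniformly local spaces. Linear multiplicative It\^o noise supplies such a term through the It\^o correction \cite{KM}. In all these works the linear part of the equation decays exponentially. Without damping, the general bounds grow with time \cite{Gallay,IPZ,Zelik}.

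The closest result for \eqref{NS} concerns steady states. Guillod, Korobkov and Ren \cite{GKR} proved that a compactly supported force admits a steady solution with limit $Ue_1$ if $U$ is large relative to the force. We impose a condition of the same kind. Their proof uses the level sets of the Bernoulli pressure and is specific to steady flows. We do not know of an earlier attractor, or absorbing estimate, for \eqref{NS} with persistent forcing and arbitrary finite-energy data.

\subsection{Motivations, conditions and main results}
On the plane, viscosity cannot remove the energy of large scales at a uniform rate. A stream can carry this energy away, unless the nonlinearity brings it back upstream. We show that the latter cannot happen if the mean power of the forcing is small compared with $\nu U^2$. We write $\|\cdot\|$ for the norm of $L^2(\R^2)$, $B_R=\{|x|<R\}$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

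\begin{hypothesis}\label{H1}
For some $r>0$ the following hold.
\begin{itemize}
\item[(i)] $f=\dv F$, where the matrix field $F\in L^2_{\mathrm{loc}}(\R;L^2(\R^2))$ vanishes outside $B_r$ and
\[
\overline F^{\,2}:=\limsup_{T\to\infty}\frac1T\int_{-T}^0\|F(t)\|^2\dd t<\infty.
\]
\item[(ii)] $W=\nabla^\perp\omega$, where $\omega$ is a two-sided Wiener process with values in $\K=H^5_0(B_r)$. We put $\varsigma^2=\mathbb E\|\omega(1)\|_{\K}^2$.
\end{itemize}
\end{hypothesis}

\begin{hypothesis}\label{H2}
There is $F_\infty\in L^2(\R^2)$ such that $\int_{\tau-1}^\tau\|F(t)-F_\infty\|^2\dd t\to0$ as $\tau\to-\infty$.
\end{hypothesis}

\begin{remark}
(i) Every $f\in L^2(B_r)$ with zero mean is the divergence of some $F\in L^2(B_r)$ that depends linearly and continuously on $f$. Compactly supported solenoidal fields have zero mean. For such forces, Hypothesis \ref{H2} follows from the convergence assumption of \cite{WKM}.

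(ii) The noise may have infinite rank. It may also be $h\,\dd\beta$, with $h\in C_c^\infty$ solenoidal and $\beta$ a scalar Brownian motion, or it may be zero.

(iii) By rescaling space, time and velocity we assume from now on that $\nu=r=1$.
\end{remark}

Let $(\Omega,\mathcal F,\mathbb P)$ be the canonical space of $\omega$, with the shifts $\theta_t\omega=\omega(\cdot+t)-\omega(t)$. For $v_0\in\HH$, let $\Phi(t,\tau,\omega,v_0)$ be the value at time $t\ge0$ of the solution with forcing $f(\cdot+\tau)$ and $v(0)=v_0$. This is the usual cocycle on $\HH$. We write $\dist$ for the Hausdorff semi-distance.

\begin{theorem}[Existence]\label{MT1}
There is an absolute constant $C_*$ with the following property. Assume Hypothesis \ref{H1} and
\begin{equation}\label{thr}
U>C_*\big(\overline F+\varsigma+\varsigma^6\big).
\end{equation}
Then there are nonempty compact sets $\A(\tau,\omega)\subset\X$, measurable in $\omega$, such that the following hold for all $\tau\in\R$ and all $\omega$ in a $\theta$-invariant set of full measure.
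\begin{itemize}
\item[(i)] For every bounded set $B\subset\HH$,
\[
\lim_{t\to\infty}\dist_{\X}\big(\Phi(t,\tau-t,\theta_{-t}\omega,B),\A(\tau,\omega)\big)=0.
\]
\item[(ii)] Through each point of $\A(\tau,\omega)$ passes a solution that is defined for all times and stays in $\A$. It is unique forward in time. This extends the cocycle $\Phi$ to continuous maps on $\A$, and
\[
\Phi(t,\tau,\omega,\A(\tau,\omega))=\A(\tau+t,\theta_t\omega),\qquad t\ge0.
\]
\item[(iii)] There is $R_0(\tau,\omega)$ such that $\int_{B_R}|v|^2\dd x\le UR$ for all $v\in\A(\tau,\omega)$ and $R\ge R_0$. In particular, the attractor retains the velocity $Ue_1$ at infinity in the mean square sense.
\end{itemize}
\end{theorem}

\begin{theorem}[Asymptotic autonomy]\label{MT2}
Assume in addition Hypothesis \ref{H2}, and let $\A_\infty(\omega)$ be the attractor for the forcing $\dv F_\infty$. Then, almost surely, $\bigcup_{s\le\tau}\A(s,\omega)$ is precompact in $\X$ for every $\tau$, and
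\[
\lim_{\tau\to-\infty}\dist_{\X}\big(\A(\tau,\omega),\A_\infty(\omega)\big)=0.
\]
The convergence also holds in probability.
\end{theorem}

The next result shows that the theory on Poincar\'e domains does not carry over literally. For that formulation, the answer to the open problem is negative.

\begin{theorem}[Obstructions]\label{MT3}
Let $U\ge0$ be arbitrary and let $W$ be as in Hypothesis \ref{H1}.
\begin{itemize}
\item[(i)] \emph{(Energy norm.)} Let $f\in L^2_{\mathrm{loc}}(\R;\HH)$ and let $B$ be the closed unit ball of $\HH$. Then $\dist_{\HH}(\Phi(t,\tau,\omega,B),K)\ge1$ for all $t,\tau,\omega$ and all compact $K\subset\HH$.
\item[(ii)] \emph{(Tempered data.)} Let $f\in L^\infty(\R;\HH)$. There are $v_T\in\HH$ with $\|v_T\|\le CT^5$ such that $\|\Phi(T,-T,\theta_{-T}\omega,v_T)\|_{L^2(B_1)}\to\infty$ in probability as $T\to\infty$.
\item[(iii)] \emph{(General forcing.)} Let $U=0$ and $W=0$. There is a smooth steady $f\in\HH$ of arbitrarily small norm for which the solution with $v(0)=0$ satisfies $\|v(t)\|_{L^2(B_1)}\to\infty$.
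\item[(iv)] \emph{(Multiplicative noise.)} Let $f=0$ and replace $\dd W$ by $v\circ\dd\beta$, where $\beta$ is a scalar Brownian motion. Then the pullback orbit of some bounded subset of $\HH$ is almost surely unbounded in $L^2(B_1)$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) For $W=0$ and steady $f$, Theorem \ref{MT1} gives a global attractor. In the original units the condition is $\|F\|<C_*^{-1}\nu U$, whatever the value of $r$.

(ii) Condition \eqref{thr} is not a bound on the Reynolds number of the forced flow. It involves only time averages, so it permits arbitrarily strong bursts, and white noise does produce them. There are also steady examples. Let $\nu=U=1$, $\chi\in C_c^\infty(\R^2)$ and $\psi=\epsilon n^{1/4}\chi(x_1/n^2,x_2/n)$. Then $v=\nabla^\perp\psi$ is a steady solution for a force with
\[
\|F\|\le C\big(\|\partial_1\psi\|+\|\nabla v\|+\|v\|_{L^4}^2\big)\le C(\epsilon+\epsilon^2).
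\]
Its Reynolds number $n\|v\|_{L^\infty}$ is of order $\epsilon n^{1/4}$.

(iii) We do not decide whether an attractor in $\X$ exists for compactly supported forcing when \eqref{thr} fails, in particular when $U=0$. Forces with nonzero mean are not covered either.
\end{remark}

\subsection{Novelties, difficulties and approaches}
The first difficulty is the absence of an absorbing ball. Weighted energy estimates are a standard tool for flows of infinite energy \cite{Basson,BKT,GS,Zelik}, and we borrow from these works the splitting of the pressure into near and far parts. A weight creates a cubic flux term, and here there is no damping to absorb it. We let the weight travel with the stream, so that it reaches the origin at the time of observation, and we let its squared width decrease at a constant rate $D$. The shrinking absorbs the flux as long as the weighted energy is at most $c_0D$ for this weight and for all wider ones. The source of the forcing is seen by the weight for a time of order $D/U^2$. Hence it contributes an energy of order $\overline F^{\,2}D/U^2$, and the estimate closes simultaneously for all large $D$. A finite descent in $D$ then removes the dependence on the initial energy.

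The second difficulty comes from the noise. The standard approach \cite{CF,BL} subtracts an Ornstein-Uhlenbeck process $z$, which creates the term $\dv(z\otimes v+v\otimes z)$. On the plane, $\|v\|_{L^2(B_1)}$ is controlled by $\|\nabla v\|$ only up to a logarithm of the energy. So this term cannot be absorbed for large data, however small $z$ is. It\^o's formula does not help, because a set attractor requires bounds that hold for all initial data at once. We construct $z$ from the solution instead. On short time intervals we transport the increments of the noise with a constant velocity $V$. This $V$ is the mean of $u$ over a ball whose radius is comparable to the distance travelled. Then $z$ lives on a thin rectangle, where $u-V$ is controlled by a trace inequality with no logarithm. The critical Besov regularity of Brownian paths makes the resulting bound independent of $V$.

The attractor is obtained as a section of the set of admissible complete solutions, following Chepyzhov and Vishik \cite{CV}. Strong convergence comes from an energy argument in the spirit of Ball \cite{Ball}, and uniqueness on the attractor from an argument of Yudovich type \cite{Yud}.

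\subsection{Outline}
Section \ref{sec2} introduces the class of solutions, the norms of the noise and the weights. Theorems \ref{MT1} and \ref{MT2} are proved in Section \ref{sec3}, and Theorem \ref{MT3} in Section \ref{sec4}.

\section{Mathematical formulations and preparations}\label{sec2}

\subsection{Function spaces and potentials}
We use the conventions $(a\otimes b)_{ij}=a_ib_j$, $(\nabla w)_{ij}=\partial_jw_i$ and $(\dv G)_i=\partial_jG_{ij}$. The $L^2$ pairing is $(\cdot,\cdot)$. Let $\OO_0=B_1$ and $\OO_j=B_{2^j}\setminus B_{2^{j-1}}$ for $j\ge1$. Let $\mathcal V$ be the space of solenoidal fields in $C_c^\infty(\R^2;\R^2)$. Let $\V$ and $\Y$ be the spaces of solenoidal fields with finite norms
\[
\|w\|_{\V}^2=\int\jp{x}^{-3/2}\big(|w|^2+|\nabla w|^2\big),\qquad
\|y\|_{\Y}^2=\int\big(\jp{x}^{3/2}|y|^2+\jp{x}^{3}|\nabla y|^2\big).
\]
The embedding $\V\subset\X$ is compact, and the $L^2$ pairing maps $\V$ continuously into $\Y^*$. The space $\mathcal V$ is dense in $\Y$. To see this, subtract from the stream function of $y$ its mean on $\OO_j$, cut it off in $\OO_j$, and use Poincar\'e's inequality there.

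We write $[g]=\|\jp{x}^{5/2}g\|$. Note that $\int\jp{x}|g|\le C[g]$.

\begin{lemma}\label{pot}
Let $[g]<\infty$ and $\int g=0$, and put $q=\frac1{2\pi}\log|\cdot|*g$. Then $\|\nabla^kq\|_{L^2(\OO_j)}\le C2^{-kj}[g]$ for $k=0,1$. Moreover,
\begin{equation}\label{pot1}
\nabla^2q=Q_1+Q_2,\qquad [Q_1]\le C[g],\qquad |Q_2(x)|\le C[g]\jp{x}^{-3}.
\end{equation}
In particular, $\|\jp{x}^{3/2}\nabla^2q\|\le C[g]$.
\end{lemma}

\begin{proof}
Let $K_k=\frac1{2\pi}\nabla^k\log|\cdot|$, $0\le k\le2$. For $x\in\OO_j$ with $j\ge1$, we may replace the kernel $K_k(x-y)$ by $K_k(x-y)-K_k(x)$. Put $\OO_j'=\{2^{j-2}<|y|<2^{j+1}\}$. For $y\notin\OO_j'$ the new kernel is bounded by $C|y||x|^{-k-1}$, so these $y$ contribute at most $C|x|^{-k-1}[g]$. By scaling and the Calder\'on-Zygmund inequality, the contribution of $\OO_j'$ has $L^2(\OO_j)$-norm at most $C2^{(2-k)j}\|g\|_{L^2(\OO_j')}$. On $\OO_0$ the same splitting works with $\OO_0'=B_2$ and no subtraction.
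\end{proof}

\subsection{Abstract formulation}
For an interval $I$, let $\mathcal W(I)$ be the class of solenoidal $w\in C(I;\X)$ such that, for every compact interval $I'\subset I$,
\begin{equation}\label{Morrey}
\sup_{R\ge1}\frac1R\bigg(\operatorname*{ess\,sup}_{I'}\int_{B_R}|w|^2+\int_{I'}\int_{B_R}|\nabla w|^2\bigg)<\infty.
\end{equation}
By Ladyzhenskaya's inequality, \eqref{Morrey} implies
\begin{equation}\label{L4}
\int_{I'}\int_{B_R}|w|^4\le CR^2,\qquad R\ge1.
\end{equation}
A \emph{solution} of \eqref{NS} on $I$ is a field $v\in\mathcal W(I)$ such that, in the sense of distributions in time,
\begin{equation}\label{weak}
\frac{\dd}{\dd t}(v-W,y)=\int\big(v\otimes(Ue_1+v)-\nabla v-F\big):\nabla y\qquad\text{for all }y\in\mathcal V.
\end{equation}
For every continuous path $\omega$ and every initial datum in $\HH$, the classical theory \cite{Temam} applied to $v-W$ gives a unique global solution in $C_t\HH\cap L^2_{t,\mathrm{loc}}H^1$. We call it the \emph{finite-energy solution}.

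We shall reduce our estimates to the deterministic equation
\begin{equation}\label{model}
\frac{\dd}{\dd t}(w,y)=\int\big(w\otimes(Ue_1+w)-\nabla w-G\big):\nabla y\qquad\text{for all }y\in\mathcal V,
\end{equation}
where $G\in L^2_{\mathrm{loc}}(I;\X)$. For example, $v-W$ solves an equation of this form.

\begin{lemma}\label{chain}
Let $I$ be compact, and let a solenoidal $w$ satisfy \eqref{Morrey} and \eqref{model}. Then $w\in L^2(I;\V)$, $\partial_tw\in L^2(I;\Y^*)$, equation \eqref{model} holds for all $y\in\Y$, and $w$ has a representative in $C(I;\X)$. Suppose that $\phi$ is smooth and $|\partial_t^i\nabla^k\phi|\le C\jp{x}^{-3-k}$ for $i,k\le2$. Let $q$ be the potential of $w\cdot\nabla\phi$. Then $\int\phi|w|^2$ is absolutely continuous and
\begin{equation}\label{chain1}
\frac12\frac{\dd}{\dd t}\int\phi|w|^2=\frac12\int\partial_t\phi\,|w|^2+\langle\partial_tw,\phi w-\nabla q\rangle.
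\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Morrey} and \eqref{L4}, $w\in L^2(I;\V)$ and the tensor in \eqref{model} lies in $L^2(I;\X)$. With the density of $\mathcal V$ in $\Y$, this gives the first three claims.

By Lemma \ref{pot}, $M_\phi w:=\phi w-\nabla q$ defines a bounded operator from $\V$ to $\Y$ that is $C^1$ in time. For $w'\in\V$ we have $(w',\nabla q)=0$, since cutting off $q$ in $\OO_j$ produces an error $O(2^{-j/4})$. Hence $(w',M_\phi w)=\int\phi\,w'\cdot w$ is a symmetric form. Taking $\phi=\jp{x}^{-3}$ gives
\begin{equation}\label{interp}
\|w\|_{\X}^2\le C\|w\|_{\Y^*}\|w\|_{\V},\qquad w\in\V.
\end{equation}
Identity \eqref{chain1} holds for every smooth function of time with values in $\V$. We apply it to time mollifications of $w$ and to their differences. This yields \eqref{chain1} for $w$, and the continuity in $\X$, as in \cite[Chapter III, Lemma 1.2]{Temam}.
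\end{proof}

\subsection{Regularity of the noise}
For an interval $J$, let $\osc(J)=\sup_{s,t\in J}\|\omega(t)-\omega(s)\|_{\K}$. Recall that $\K\subset C^3(\R^2)$. For $k\in\mathbb Z$ define $N_k\ge0$ by
\begin{equation}\label{Nk}
N_k^8=\sup_{i\ge0}S_{k,i},\qquad S_{k,i}=2^{3i}\sum_J\osc(J)^8,
\end{equation}
where $J$ runs over the $2^i$ dyadic subintervals of $[k,k+1]$ of length $2^{-i}$. This is a seminorm of type $B^{1/2}_{8,\infty}$, and its finiteness goes back to Ciesielski \cite{Cie}. We include the short argument.

By Brownian scaling, $S_{k,i}$ is the mean of $2^i$ independent copies of $S_{0,0}$. By Doob's inequality and the equivalence of Gaussian moments, $\|S_{0,0}\|_{L^2(\Omega)}\le C\varsigma^8$. Thus $\|S_{k,i}-\mathbb ES_{0,0}\|_{L^2(\Omega)}\le C2^{-i/2}\varsigma^8$, and summing over $i$ gives $\mathbb EN_k^{16}\le C\varsigma^{16}$. The $N_k$ are independent and identically distributed. So, almost surely, they are all finite and
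\begin{equation}\label{LLN}
\limsup_{n\to\infty}\frac1n\sum_{k=-n}^0\big(N_k^2+N_k^{12}\big)\le C(\varsigma^2+\varsigma^{12}).
\end{equation}
Let $\widetilde\Omega$ be the set of $\omega$ such that $\theta_a\omega$ has these two properties for almost every $a\in\R$. It is Borel and $\theta$-invariant, and it has full measure by Fubini's theorem. In pathwise arguments we fix $\omega\in\widetilde\Omega$. After shifting the origin of time we may assume that $\omega$ itself has the two properties. We put
\[
\Pi_k=\int_k^{k+1}\|F\|^2\dd t+N_k^2+N_k^{12}.
\]

\subsection{Travelling weights}
Let $U>0$ and fix an observation time $\tau$. For $t\le\tau$, $s=\tau-t$ and $D>0$, define
\begin{equation}\label{weights}
\ell_D(t)^2=\frac{D^2}{U^2}+Ds,\qquad
\phi_D(t,x)=\Big\langle\frac{x+Use_1}{\ell_D(t)}\Big\rangle^{-3},\qquad
\lambda_D(t)=\frac{D}{D+U^2s},
\end{equation}
and
\[
E_D(w;t)=\int\phi_D|w|^2\dd x,\qquad Z_D(w;t)=\int\phi_D|\nabla w|^2\dd x.
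\]
We suppress the dependence on $\tau$. The weight $\phi_D$ increases with $D$. A direct computation gives $\frac12\le\lambda_D\jp{Us/\ell_D}^2\le1$. Together with Peetre's inequality, this yields
\begin{equation}\label{Peetre}
C^{-1}\lambda_D^{3/2}\jp{x/\ell_D}^{-3}\le\phi_D(t,x)\le C\lambda_D^{3/2}\jp{x/\ell_D}^{3}.
\end{equation}
If $D\ge U^2$, then $\ell_D$ and $\lambda_D$ vary by at most a factor $2$ on any time interval of length $1$.

\section{Existence and asymptotic autonomy of random attractors: additive noise}\label{sec3}
In this section, constants are absolute unless stated otherwise.

\subsection{Weighted energy inequality}

\begin{lemma}\label{energy}
There are constants $c_0\in(0,1)$ and $C_0,D_0\ge1$ with the following property. Let $w\in\mathcal W(I)$ solve \eqref{model}, and let $D\ge D_0$. At almost every $t\le\tau$ at which
\begin{equation}\label{small}
E_{D'}(w;t)\le c_0D'\qquad\text{for all }D'\ge D,
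\end{equation}
we have
\begin{equation}\label{EI}
\frac{\dd}{\dd t}E_D+Z_D+c_0\ell_D^{-2}E_D\le C_0\int\phi_D|G|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=\ell_D$, $x'=(x+Use_1)/\ell$ and $\Theta(x')=\jp{x'}^{-3}$. Then
\[
\ell^2(\partial_t+U\partial_1)\phi_D=\frac D2\,x'\cdot\nabla\Theta(x')=-\frac{3D}2|x'|^2\jp{x'}^{-5}.
\]
We insert \eqref{model} into \eqref{chain1}. The terms $\int w\cdot\partial_1\nabla q$ and $\int\nabla w:\nabla^2q$ vanish, by $\dv w=0$ and the decay in Lemma \ref{pot}. At the fixed time $t$ we pass to the variable $x'$ and to the fields $\ell w$ and $\ell^2G$, which we again call $x$, $w$ and $G$. Put
\[
E=\int\Theta|w|^2,\qquad Z=\int\Theta|\nabla w|^2,\qquad P=\int|x|^2\jp{x}^{-5}|w|^2,\qquad\Gamma^2=\int\Theta|G|^2.
\]
Thus $E=E_D$, $Z=\ell^2Z_D$, and $\Gamma^2$ is $\ell^2$ times the integral in \eqref{EI}. With $g=w\cdot\nabla\Theta$ and $q$ its potential, we obtain
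\begin{equation}\label{EI0}
\frac{\ell^2}2\frac{\dd E_D}{\dd t}+Z+\frac{3D}4P
=-\int\nabla w:(w\otimes\nabla\Theta)+\int\Big(\frac12|w|^2g-w\otimes w:\nabla^2q\Big)-\int G:\nabla(\Theta w-\nabla q).
\end{equation}
Clearly $[g]\le3P^{1/2}$. Poincar\'e's inequality in $B_2$ gives $E\le C(Z+P)$.

Let $m=\sup_{R\ge1}R^{-2}\int_{B_R}|w|^2$. For $R\ge1$ there is $D'$ with $\ell_{D'}=R\ell_D$, and \eqref{weights} shows that $D\le D'\le R^2D$. By \eqref{small}, $\int_{B_R}|w|^2\le2^{3/2}E_{D'}\le3c_0R^2D$. Hence
\[
m\le3c_0D.
\]
Summing over the sets $\OO_j$, and using Ladyzhenskaya's inequality on each of them, we get
\[
E\le Cm,\qquad\int\jp{x}^{-5}|w|^4\le Cm(Z+E).
\]
By \eqref{pot1}, the second integral on the right of \eqref{EI0} is therefore at most
\[
C[g]\bigg(\Big(\int\jp{x}^{-5}|w|^4\Big)^{1/2}+E\bigg)\le C\big(mP(Z+P)\big)^{1/2}.
\]
The first integral is at most $3(ZP)^{1/2}$ in absolute value. The last is at most $C\Gamma(Z+P)^{1/2}$, by Lemma \ref{pot}. So the right side of \eqref{EI0} is bounded by
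\[
\tfrac14(Z+P)+C(1+c_0D)P+C\Gamma^2.
\]
If $c_0$ is small and $D_0$ is large, then $C(1+c_0D)+1\le\frac34D$. Hence $\ell^2\frac{\dd}{\dd t}E_D+\frac32(Z+P)\le C\Gamma^2$. After decreasing $c_0$ we have $c_0E\le\frac12(Z+P)$, and \eqref{EI} follows.
\end{proof}

\subsection{Removal of the noise}
Let $D_*=C_1(1+U^2)$, where $C_1\ge D_0$ is a large constant fixed in the next proof. For a solution $v$ put
\[
\ZZ(t)=\int\jp{x/\ell_D}^{-3}\big(|\nabla v|^2+\ell_D^{-2}|v|^2\big)\dd x.
\]

\begin{lemma}\label{corrector}
Let $D\ge D_*$ and let $I\subset[k,k+1]\cap(-\infty,\tau]$ be a compact interval. Let $v$ be a solution on $I$ with $E_D(v;t)\le D$. Then there is a solenoidal $z\in C(I;H^1(\R^2))$, vanishing at integer times, such that $w=v-z$ solves \eqref{model} on $I$. The fields $z(t)$ and $G(t)$ are supported in $B_{\ell_D(t)}$, and for every $\epsilon\in(0,1)$,
\begin{equation}\label{corr}
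\sup_I\|z\|_{H^1}^2\le C\Pi_k,\qquad\int_I\|G\|^2\dd t\le\epsilon\int_I\ZZ\,\dd t+C_\epsilon\Pi_k.
\end{equation}
\end{lemma}

\begin{proof}
Write $u=Ue_1+v$, $N=N_k$ and $\ell=\ell_D$. Let $A=\int_I(\ZZ+\|F\|^2)\dd t$. Let $\delta\le1$ be the largest power of $2$ not exceeding $(1+A)^{-2/3}$, and put
\[
\kappa=N^2\delta^{3/4}.
\]
We define $z$ separately on each set $J\cap I$, where $J=[a,a+\delta]$ is a dyadic subinterval of $[k,k+1]$. Let $A_J=\int_{J\cap I}(\ZZ+\|F\|^2)\dd t$.

\smallskip\noindent\textbf{Step I:} \emph{Choice of the transport velocity.}
Fix $\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$. Put $\varphi_R=R^{-2}\varphi(\cdot/R)$ and $\bar u_R=\int\varphi_Ru$, and define $\bar v_R$ in the same way. Let $R_1=\frac14\min_I\ell$. Since $\lambda_D^{-1}=U^2\ell^2/D^2$ and $\ell\ge D/U$, inequality \eqref{Peetre} gives
\[
\ell^{-2}|\bar v_{R_1}|^2\le C\ell^{-4}\lambda_D^{-3/2}D=\frac{CU^3}{D^2\ell}\le\frac{CU^4}{D^3}\le\frac C{C_1}.
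\]
Also $\ell\ge\frac12C_1(1+U)$. So, for $C_1$ large, $1+|\bar u_{R_1}|\le R_1$ on $I$. By the intermediate value theorem there is $R\in[1,R_1]$ with
\begin{equation}\label{RV}
R=1+\delta\max_{t\in J\cap I}|\bar u_R(t)|.
\end{equation}
Let $V$ be the value of $\bar u_R$ at a time where the maximum is attained.

\smallskip\noindent\textbf{Step II:} \emph{Variation of the mean velocity.}
We claim that
\begin{equation}\label{wP}
R\int(R+|x|)^{-3}|u-\bar u_R|^2\dd x\le C\ZZ.
\end{equation}
If $2^jR\le2\ell$, then repeated use of Poincar\'e's inequality shows that the mean square of $u-\bar u_R$ over $B_{2^jR}$ is at most $C(1+j)^2\ZZ$. So the region $|x|\le\ell$ contributes at most $C\sum_j2^{-j}(1+j)^2\ZZ$. The same bound gives $|\bar v_R|^2\le C(1+\log(\ell/R))^2\ZZ$. So the region $|x|>\ell$ contributes at most $C\frac R\ell(\ZZ+|\bar v_R|^2)\le C\ZZ$. This proves \eqref{wP}.

For a unit vector $e$, let $y\in\Y$ be the Leray projection of $\varphi_Re$. Then $(v,y)=\bar v_R\cdot e$ and $|\nabla y|\le C(R+|x|)^{-3}$. Since $\dv u=0$, we have $\int\bar v_R\otimes u:\nabla y=0$. Hence \eqref{weak} becomes
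\[
\frac{\dd}{\dd t}(v-W,y)=\int\big((u-\bar u_R)\otimes(u-\bar u_R)+(u-\bar u_R)\otimes\bar u_R-F\big):\nabla y-\int\nabla v:\nabla(\varphi_Re).
\]
By \eqref{RV}, $|\bar u_R|/R\le\delta^{-1}$. So, by \eqref{wP}, the right side is bounded by $C(\ZZ+\delta^{-1}\ZZ^{1/2}+\|F\|)$. Moreover $\osc(J)^2\le\kappa$ by \eqref{Nk}. We conclude that
\begin{equation}\label{var}
|\bar u_R(t)-V|^2\le C\big(\kappa+A_J^2+\delta^{-1}A_J\big),\qquad t\in J\cap I.
\end{equation}

\smallskip\noindent\textbf{Step III:} \emph{The transported noise.}
For $t\in J$ and $J'=[b,c]\subset J$, define
\[
\II_{J'}(t,x)=\big(\omega(c)-\omega(b)\big)\big(x-V(t-c)\big)-\int_b^cV\cdot\nabla\big(\omega(\sigma)-\omega(b)\big)\big(x-V(t-\sigma)\big)\dd\sigma.
\]
For paths that are smooth in time, this equals $\int_{J'}\partial_\sigma\omega(\sigma,x-V(t-\sigma))\dd\sigma$, where $\partial_\sigma$ acts on the first argument. By uniform approximation, $\II_{J'}$ is additive in $J'$ for every continuous path. By \eqref{RV}, it is supported in a rectangle $Q\subset B_{2R}$ centred at the origin, of length $2R$ in the direction of $V$ and of width $2$.

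Split $J$ into $n$ equal pieces $J_i$, where $n$ is a power of $2$ with $R\le n<2R$. Since $|V|\delta/n\le1$, the function $\II_{J'\cap J_i}$ has $C^2$-norm at most $C\osc(J_i)$. It is supported in the ball of radius $2$ about $V(t-\min J_i)$. These balls have bounded overlap: either $R<2$ and $n<4$, or consecutive centres are at distance $(R-1)/n\ge\frac14$. By the Cauchy-Schwarz inequality and \eqref{Nk},
\[
\|\II_{J'}\|_{W^{2,4}}^4\le C\sum_i\osc(J_i)^4\le Cn^{1/2}N^4(\delta/n)^{3/2}\le C\kappa^2/R.
\]
As $|Q|=4R$, we obtain
\begin{equation}\label{Ibound}
\|\II_{J'}\|_{W^{2,4}}^2\le C\kappa R^{-1/2},\qquad\|\II_{J'}\|_{H^2}^2\le C\kappa.
\end{equation}

\smallskip\noindent\textbf{Step IV:} \emph{The equation for $w$.}
On $J\cap I$ put
\[
z=\nabla^\perp\Big(\II_{[a,t]}-\frac{t-a}\delta\,\II_J\Big).
\]
This expression vanishes at both ends of $J$, so $z$ is continuous on $I$. The first bound in \eqref{corr} follows from \eqref{Ibound}. In the sense of distributions,
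\[
(\partial_t+V\cdot\nabla)z=\partial_tW-\delta^{-1}\dv(\II_J\mathsf R),\qquad\mathsf R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
We subtract this from \eqref{weak} and use that $\dv(c\otimes z)=0$ for constant vectors $c$. It follows that $w=v-z$ solves \eqref{model} with
\[
G=F+\delta^{-1}\II_J\mathsf R+\nabla z+z\otimes z-z\otimes(u-V)-(u-V)\otimes z.
\]
The trace of a function in $H^1(B_2)$ on a segment in $B_{3/2}$ is bounded in $L^4$, uniformly in the segment. We rescale this inequality by $R$ and integrate its fourth power over the segments of length $2R$ that make up $Q$. With \eqref{wP}, this gives
\[
\|u-V\|_{L^4(Q)}^2\le CR^{1/2}\big(\ZZ+|\bar u_R-V|^2\big).
\]
The factor $R^{1/2}$ cancels against the factor $R^{-1/2}$ in \eqref{Ibound}. Thus
\[
\|G-F\|^2\le C\kappa\big(\delta^{-2}+\kappa+\ZZ+|\bar u_R-V|^2\big).
\]
We integrate in time, use \eqref{var} and sum over $J$. By the choice of $\delta$,
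\[
\int_I\|G-F\|^2\dd t\le C\kappa\big(\delta^{-2}+\kappa+A+\delta A^2\big)\le C\big(N^4+N^2(1+A)^{5/6}\big).
\]
By Young's inequality this is at most $\frac\epsilon2A+C_\epsilon(N^2+N^{12})$, which proves \eqref{corr}.
\end{proof}

\subsection{Pullback absorbing estimates}
Put $c_1=c_0/8$. Let $\epsilon_0>0$ be a small constant, fixed in the next proof. We say that $L\ge D_*$ is a \emph{good level} for $(F,\omega,\tau)$ if
\begin{equation}\label{good}
\sum_{k:\ [k,k+1]\cap[\tau-s,\tau]\ne\emptyset}\Pi_k\le\epsilon_0(L+U^2s)\qquad\text{for all }s\ge0.
\end{equation}
We choose $C_*$ so large that \eqref{thr} and \eqref{LLN} imply $\limsup_n\frac1n\sum_{k=-n}^0\Pi_k<\epsilon_0U^2$. Then a good level exists for every $\tau$. We assume \eqref{thr} in the rest of this section.

\begin{proposition}\label{apriori}
Let $L$ be a good level, $D\ge L$ and $t_0\le t_1\le\tau$. Let $v$ be a solution on $[t_0,t_1]$ such that
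\begin{equation}\label{hyp}
E_{D'}(v;t)\le2c_1D'\qquad\text{for all }D'\ge D\text{ and }t\in[t_0,t_1].
\end{equation}
Then
\begin{equation}\label{ap}
E_D(v;t_1)\le4\Big(\frac{\lambda_D(t_0)}{\lambda_D(t_1)}\Big)^{c_0/(2D)}E_D(v;t_0)+\frac{c_1}2D,
\qquad\int_{t_0}^{t_1}Z_D(v;t)\,\dd t\le CD.
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma \ref{corrector} on each nonempty $I_k=[k,k+1]\cap[t_0,t_1]$. Since $z$ vanishes at integer times, $w=v-z$ solves \eqref{model} on all of $[t_0,t_1]$. For $t\in I_k$ and $D'\ge D$, inequalities \eqref{Peetre}, \eqref{corr} and \eqref{good} give
\begin{equation}\label{Ez}
E_{D'}(z;t)\le C\lambda_{D'}^{3/2}\Pi_k\le C\epsilon_0D'.
\end{equation}
So $w$ satisfies \eqref{small} if $\epsilon_0$ is small.

Let $\Lambda$ be either $1$ or $\lambda_D^{c_0/(2D)}$. In both cases $0\le\Lambda'/\Lambda\le\frac12c_0\ell_D^{-2}$. Lemma \ref{energy} and \eqref{Peetre} yield
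\[
\frac{\dd}{\dd t}\big(\Lambda E_D(w)\big)+\Lambda\Big(Z_D(w)+\frac{c_0}2\ell_D^{-2}E_D(w)\Big)\le C\Lambda\lambda_D^{3/2}\|G\|^2.
\]
The factor $\Lambda\lambda_D^{3/2}$ varies by a bounded factor on $I_k$. There we also have, by \eqref{Peetre} and \eqref{corr},
\[
\lambda_D^{3/2}\ZZ\le C\big(Z_D(w)+\ell_D^{-2}E_D(w)\big)+C\lambda_D^{3/2}\Pi_k.
\]
We integrate over $I_k$ and use \eqref{corr} with a small absolute $\epsilon$. The term containing $\ZZ$ is then absorbed on the left. Summing over $k$ gives
\begin{equation}\label{sumk}
\Lambda(t_1)E_D(w;t_1)+\frac12\int_{t_0}^{t_1}\Lambda Z_D(w)\,\dd t\le\Lambda(t_0)E_D(w;t_0)+C\Lambda(t_1)\sum_k\Pi_k\max_{I_k}\lambda_D^{3/2}.
\end{equation}
Summation by parts and \eqref{good} bound the last sum by
\[
\int_0^\infty\frac{3U^2}{2D}\Big(1+\frac{U^2s}D\Big)^{-5/2}\epsilon_0(D+U^2s)\,\dd s=3\epsilon_0D.
\]
We return from $w$ to $v$ by means of \eqref{Ez} and \eqref{corr}, and fix $\epsilon_0$ small. The two choices of $\Lambda$ in \eqref{sumk} give the two estimates in \eqref{ap}.
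\end{proof}

\begin{definition}\label{adm}
A solution $v$ on $\R$ is \emph{admissible} if for every $\tau$ there is $D_1$ such that $E_D(v;t)\le c_1D$ for all $t\le\tau$ and $D\ge D_1$. The set of admissible solutions is denoted by $\mathcal K(F,\omega)$.
\end{definition}

\begin{proposition}\label{absorb}
Let $L$ be a good level for $(F,\omega,\tau)$.
\begin{itemize}
\item[(i)] Let $v_n$ be finite-energy solutions on $[t_n,\infty)$ with $t_n\to-\infty$ and $\sup_n\|v_n(t_n)\|<\infty$. Then, for every $S>0$ and all sufficiently large $n$,
\begin{equation}\label{abs}
E_D(v_n;t)\le c_1D\qquad\text{for all }D\ge L\text{ and }t\in[\tau-S,\tau].
\end{equation}
\item[(ii)] Every $v\in\mathcal K(F,\omega)$ satisfies $E_D(v;t)\le c_1D$ for all $D\ge L$ and $t\le\tau$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $M=\sup_n\|v_n(t_n)\|^2$ and choose $D_1=2^jL\ge8M/c_1$ with $j\in\mathbb N$. Put
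\[
\mu(t)=\sup_{D\ge D_1}D^{-1}E_D(v_n;t).
\]
This function is continuous on $[t_n,\tau]$, because $v_n$ is continuous in $\HH$. Also $\mu(t_n)\le c_1$. As long as $\mu\le2c_1$, estimate \eqref{ap} gives $E_D\le4M+\frac12c_1D\le c_1D$ for all $D\ge D_1$. By continuity, $\mu\le c_1$ on $[t_n,\tau]$.

We now lower the level. Let $D_2\ge L$, and suppose that the assertion holds for every $S$ with $2D_2$ in place of $L$. Fix $S'>S$. For large $n$, $t\in[\tau-S',\tau]$ and $D\in[D_2,2D_2]$, we have $E_D\le E_{2D_2}\le2c_1D$. So \eqref{hyp} holds on $[\tau-S',\tau]$ for these $D$. By \eqref{ap},
\[
E_D(v_n;t)\le8c_1D\Big(\frac{D+U^2S}{D+U^2S'}\Big)^{c_0/(2D)}+\frac{c_1}2D,\qquad t\in[\tau-S,\tau].
\]
For $S'$ large, the right side is at most $c_1D$ for all $D\in[D_2,2D_2]$. So the assertion holds at the level $D_2$. After $j$ steps we reach $L$.

(ii) Apply the same descent to the constant sequence $v_n=v$.
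\end{proof}

\subsection{Asymptotic compactness and uniqueness}
We give $C(\R;\X)$ the topology of locally uniform convergence.

\begin{lemma}\label{compact}
Let $F_n\to F$ in $L^2_{\mathrm{loc}}(\R;L^2(B_1))$. Let $v_n$ be solutions for $(F_n,\omega)$ on $[t_n,\infty)$, where $t_n\to-\infty$. Suppose that for each $\tau$ there is a level $L$ that is good for all $(F_n,\omega,\tau)$, and such that \eqref{abs} holds for every $S$ and all large $n$. Then a subsequence of $(v_n)$ converges in $C(\R;\X)$ to an element of $\mathcal K(F,\omega)$.
\end{lemma}

\begin{proof}
Let $I=[\tau-S,\tau]$. For $t\in I$ and $D\ge L$ we have $\phi_D\ge\jp{1+S}^{-3}$ on $B_{D/U}$. So, by \eqref{abs} and \eqref{ap}, the $v_n$ satisfy \eqref{Morrey} and \eqref{L4} on $I$ uniformly for large $n$. Hence $v_n-W$ is bounded in $L^2(I;\V)$, and its time derivative is bounded in $L^2(I;\Y^*)$. By \eqref{interp}, time translations act equicontinuously on this sequence in $L^2(I;\X)$. By Simon's criterion \cite{Simon} and a diagonal argument, a subsequence converges in $L^2_{\mathrm{loc}}(\R;\X)$, and in $\X$ for almost every $t$.

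The limit $v$ satisfies \eqref{Morrey} and \eqref{weak}. By Lemma \ref{chain} it has a representative in $C(\R;\X)$. The bounds \eqref{abs} pass to the limit, so $v\in\mathcal K(F,\omega)$.

The difference $d_n=v_n-v$ solves \eqref{model} with
\[
G_n=F_n-F-v\otimes d_n-d_n\otimes v.
\]
For large $n$ it satisfies \eqref{small} on $I$ with $D=L$, because $4c_1\le c_0$. We claim that $G_n\to0$ in $L^2(I;\X)$. By \eqref{L4},
\[
\int_I\int_{|x|>R}\jp{x}^{-3}|v|^2|d_n|^2\le C/R,
\]
with $C$ independent of $n$ and $R$. On $I\times B_R$ the functions $|d_n|^2$ are bounded in $L^2$ and tend to $0$ in $L^1$, so they tend to $0$ weakly in $L^2$. Since $|v|^2\in L^2(I\times B_R)$, the claim follows.

Choose $t_0\in[\tau-S,\tau-S+1]$ such that $d_n(t_0)\to0$ in $\X$. Integrating \eqref{EI} gives $\sup_{[t_0,\tau]}E_L(d_n;t)\to0$. This proves the lemma, because $\phi_L$ is comparable to $\jp{x}^{-3}$ on $I$, and $\tau$ and $S$ are arbitrary.
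\end{proof}

\begin{lemma}\label{unique}
Let $v\in\mathcal K(F,\omega)$. Let $v'$ be a solution on $[\tau-1,\tau]$ with $\sup_tE_D(v';t)\le c_1D$ for all large $D$. If $v'(\tau-1)=v(\tau-1)$, then $v'=v$ on $[\tau-1,\tau]$.
\end{lemma}

\begin{proof}
Here constants may depend on $v$, $v'$ and $U$. We first show that
\begin{equation}\label{ann}
\|\nabla v(t)\|_{L^2(\OO_j)}\le C\qquad\text{for all large }j\text{ and all }t\in[\tau-1,\tau].
\end{equation}
Let $R=2^j$ and $a(t)=1+\|\nabla v(t)\|^2_{L^2(B_{4R})}$. Propositions \ref{apriori} and \ref{absorb} with $D=UR$ give
\begin{equation}\label{win}
\sup_{[\tau-R,\tau]}\|v\|_{L^2(B_{4R})}^2+\int_{\tau-R}^\tau a\,\dd t\le CR.
\end{equation}
For $|x|>1$ the vorticity $\xi=\curl v$ solves $\partial_t\xi+u\cdot\nabla\xi=\Delta\xi$. Locally in space and time, $\xi\in L^2$ and $u\in L^4$. By standard interior parabolic regularity, $\xi$ is therefore locally in $C_tL^2\cap L^2_tH^1$ and obeys the local energy identity.

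Take a cut-off $\chi$ supported in $\{R/8<|x|<4R\}$ and equal to $1$ on $\{R/4\le|x|\le2R\}$, with $|\nabla\chi|\le C/R$. Put $\eta=\|\chi\xi\|^2$. Ladyzhenskaya's inequality and \eqref{win} give
\begin{align*}
\frac12\eta'+\|\nabla(\chi\xi)\|^2&\le\frac CRa+\frac CR\|v\|_{L^4(B_{4R})}\|\chi\xi\|_{L^4}\,a^{1/2}\\
&\le\frac CRa+C\Big(\frac aR\Big)^{3/4}\eta^{1/4}\|\nabla(\chi\xi)\|^{1/2}.
\end{align*}
Hence $\eta'\le CR^{-1}a(1+\eta)$. By \eqref{win}, $\eta\le C$ at some time in $[\tau-R,\tau-1]$. Gronwall's inequality then gives $\eta\le C$ on $[\tau-1,\tau]$. The interior div-curl estimate yields \eqref{ann}.

Now let $d=v'-v$. Fix a large $D$ and write $E=E_D(d;t)$ and $Z=Z_D(d;t)$. As in the previous proof, Lemma \ref{energy} gives
\[
E'+Z\le C\int\jp{x}^{-3}|v|^2|d|^2.
\]
The norm of the embedding $H^1(\OO_1)\subset L^p(\OO_1)$ is at most $C\sqrt p$. After rescaling, \eqref{ann} and \eqref{Morrey} give $\|v\|_{L^p(\OO_j)}\le C\sqrt p\,2^{2j/p}$. We take $p=2j$ and interpolate $d$ between $L^2$ and $L^4$. For large $j$ and any $\epsilon\in(0,1)$, this yields
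\[
\int_{\OO_j}|v|^2|d|^2\le Cj\|d\|_{L^2(\OO_j)}^{2-2/j}\|d\|_{H^1(\OO_j)}^{2/j}\le\epsilon\|\nabla d\|_{L^2(\OO_j)}^2+C_\epsilon j\|d\|_{L^2(\OO_j)}^2.
\]
On the remaining ball we use Ladyzhenskaya's inequality and \eqref{L4}. Since $\|d\|_{L^2(\OO_j)}^2\le C2^j$, there is $\gamma\in L^1(\tau-1,\tau)$ such that
\[
E'\le(\gamma+Cn)E+Cn4^{-n}\qquad\text{for all large }n.
\]
If $E(t_0)=0$, then $E(t)\le C4^{-n}e^{Cn(t-t_0)}$. Letting $n\to\infty$ shows that $E=0$ on an interval of fixed length after $t_0$. Finitely many steps cover $[\tau-1,\tau]$.
\end{proof}

\subsection{Proofs of Theorems \ref{MT1} and \ref{MT2}}
For $\omega\in\widetilde\Omega$ define
\[
\A(\tau,\omega)=\big\{v(0):v\in\mathcal K(F(\cdot+\tau),\omega)\big\}.
\]
Time shifts do not change $\overline F$. So in Steps I--III it suffices to consider $\A(0,\omega)$.

\smallskip\noindent\textbf{Step I:} \emph{Compactness and attraction.}
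By Proposition \ref{absorb}(ii) and Lemma \ref{compact} with $F_n=F$, the set $\mathcal K(F,\omega)$ is compact in $C(\R;\X)$. Hence $\A(0,\omega)$ is compact.

Let $B\subset\HH$ be bounded, and let $v_n$ be finite-energy solutions with $v_n(t_n)\in B$ and $t_n\to-\infty$. By Proposition \ref{absorb}(i) and Lemma \ref{compact}, a subsequence of $v_n(0)$ converges in $\X$ to a point of $\A(0,\omega)$. So $\A(0,\omega)$ is nonempty, and Theorem \ref{MT1}(i) holds. Part (iii) follows from Proposition \ref{absorb}(ii) with $t=\tau=0$ and $D=UR$.

\smallskip\noindent\textbf{Step II:} \emph{Invariance.}
By Definition \ref{adm}, the map $v\mapsto v(\cdot+t)$ is a bijection from $\mathcal K(F,\omega)$ onto $\mathcal K(F(\cdot+t),\theta_t\omega)$. Hence
\[
\A(t,\theta_t\omega)=\{v(t):v\in\mathcal K(F,\omega)\}.
\]
For $t\ge0$, Lemma \ref{unique} shows that $v(0)\mapsto v(t)$ is a well-defined map from $\A(0,\omega)$ onto $\A(t,\theta_t\omega)$. It also shows that these maps have the cocycle property and agree with $\Phi$ on $\HH\cap\A(0,\omega)$. They are continuous, because their graphs are compact. This proves Theorem \ref{MT1}(ii).

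\smallskip\noindent\textbf{Step III:} \emph{Measurability.}
It suffices to test Definition \ref{adm} at integer $\tau$. Indeed, let $\tau'<\tau$. As $D\to\infty$, the ratio of the weights for $\tau'$ and for $\tau$ tends to $1$, uniformly in $x$ and in $t\le\tau'$. So the condition at $\tau$ implies \eqref{hyp} at $\tau'$ for large $D$. Letting $t_0\to-\infty$ in \eqref{ap} gives the condition at $\tau'$.

The functionals in \eqref{Morrey} and in Definition \ref{adm} are lower semicontinuous on $C(\R;\X)$. Equation \eqref{weak}, with the viscous term written as $(v,\Delta y)$, is a closed condition on $(\omega,v)$. Therefore
\[
\{(\omega,v)\in\widetilde\Omega\times C(\R;\X):v\in\mathcal K(F,\omega)\}
\]
is a Borel set with compact sections. The sections of such a set depend on $\omega$ in a Borel way for the Hausdorff metric \cite[Theorem 28.8]{Kechris}. Hence so does $\A(0,\omega)$. This completes the proof of Theorem \ref{MT1}.

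\smallskip\noindent\textbf{Step IV:} \emph{Backward compactness and asymptotic autonomy.}
Under Hypothesis \ref{H2} we have $\overline F=\|F_\infty\|$, so $\A_\infty$ exists. Fix $\tau$, $\tau'$ and $\epsilon>0$. There is a constant $C'$ such that
\[
\sup_{s\le\tau}\int_{\tau'-T}^{\tau'}\|F(t+s)\|^2\dd t\le C'+\big(\overline F^{\,2}+\epsilon\big)T\qquad\text{for all }T\ge0.
\]
So, for each observation time, the forces $F(\cdot+s)$ with $s\le\tau$ have a common good level.

Let $s_n\le\tau$ and $v_n\in\mathcal K(F(\cdot+s_n),\omega)$. Along a subsequence, $s_n\to s\in[-\infty,\tau]$. Then $F(\cdot+s_n)$ converges in $L^2_{\mathrm{loc}}(\R;L^2)$, to $F(\cdot+s)$ if $s$ is finite and to $F_\infty$ otherwise. By Proposition \ref{absorb}(ii) and Lemma \ref{compact}, a further subsequence of $v_n(0)$ converges in $\X$. This proves the precompactness of $\bigcup_{s\le\tau}\A(s,\omega)$. If $s_n\to-\infty$, the limit lies in $\A_\infty(\omega)$. This proves the convergence in Theorem \ref{MT2} for every $\omega\in\widetilde\Omega$. By Step III the distance is a random variable, so it also tends to $0$ in probability. \qed

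\section{Nonexistence of attractors in the classical framework}\label{sec4}

\subsection{Circular flows}
A \emph{circular flow} is a translate of a field $\nabla^\perp\psi$ with $\psi$ radial. If $\varphi$ is a circular flow, then $(\varphi\cdot\nabla)\varphi$ is a gradient, and $e^{t\Delta}\varphi$ is a circular flow with the same centre.

\subsection{Proof of Theorem \ref{MT3}}
(i) Take $\varphi\in\mathcal V$ with $\|\varphi\|=1$, and put $y_R=R^{-1}\varphi(\cdot/R)$. As $R\to\infty$, $y_R\rightharpoonup0$ in $\HH$, while $\|\nabla y_R\|_{L^\infty}$, $\|\nabla y_R\|$ and $\|\Delta y_R\|$ tend to $0$. The solutions $v_R$ with $v_R(0)=y_R$ are bounded in $C([0,t];\HH)$, uniformly in $R$. Testing the equation with $y_R$ therefore gives $(v_R(t),y_R)\to1$. Since $K$ is compact, $\sup_{k\in K}|(k,y_R)|\to0$. The claim follows.

\smallskip
(ii) Let $\varphi\in\mathcal V$ be a circular flow with $\varphi(0)\ne0$. For $T\ge1$ put
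\[
b(t,x)=T^2\varphi\big((x-Ute_1)/T^3\big),\qquad v_T=b(-T).
\]
Then $\|v_T\|\le CT^5$ and $\|\nabla b\|_{L^\infty}+\|\Delta b\|\le C/T$. Moreover, $\partial_tb+U\partial_1b+(b\cdot\nabla)b$ is a gradient. Let $v$ be the solution with $v(-T)=v_T$, and put $w=v-b$. It\^o's formula and Young's inequality give
\[
\frac{\dd}{\dd t}\mathbb E\|w\|^2\le\frac CT\,\mathbb E\|w\|^2+CT,
\]
where $C$ depends on $f$ and $\varsigma$. Hence $\mathbb E\|w(0)\|^2\le CT^2$. On the other hand, $\|b(0)\|_{L^2(B_1)}\ge cT^2$ for large $T$. The claim follows from Chebyshev's inequality.

\smallskip
(iii) Let $f$ be the circular flow whose vorticity has the Fourier transform $\epsilon\,\mathbf 1_{\{|k|\le1/2\}}/\log(1/|k|)$. Since $\int_{|k|\le1/2}|k|^{-2}(\log|k|)^{-2}\dd k<\infty$, the field $f$ is smooth and lies in $\HH$, with $\|f\|\le C\epsilon$. The solution from rest is $v(t)=\int_0^te^{s\Delta}f\,\dd s$, and
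\[
\curl v(t,x)=c\,\epsilon\int_{|k|\le1/2}\frac{1-e^{-t|k|^2}}{|k|^2\log(1/|k|)}\cos(k\cdot x)\,\dd k.
\]
By monotone convergence this tends to infinity, uniformly for $|x|\le1$. Hence $\|v(t)\|_{L^2(B_1)}\to\infty$.

\smallskip
(iv) Let $\varphi=\nabla^\perp e^{-|x|^2}$. For $t\ge-T$, the field
\[
v(t,x)=e^{\beta(t)-\beta(-T)}\big(e^{(t+T)\Delta}\varphi\big)(x-Ute_1)
\]
is a solution with $\|v(-T)\|=\|\varphi\|$. For $T\ge1$ we have $\|v(0)\|_{L^2(B_1)}\ge cT^{-2}e^{-\beta(-T)}$. By the law of the iterated logarithm, this is almost surely unbounded as $T\to\infty$. \qed

\end{document}
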